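\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\claim}[1]{\medskip\noindent\underbar{Claim #1.}}

\title{On the local structure of spaces of orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} By a theorem of Navas, the space of left orderings of a countable group is either finite or contains a Cantor set. We show that, locally, there is no restriction at all: every compact metrizable totally disconnected space is a clopen subset of the space of orderings of a finitely generated group. We also sharpen the dichotomy to a complete list of Cantor--Bendixson decompositions. An infinite space of orderings of a countable group is the union of a Cantor set and an open set which is either empty or homeomorphic to a countable ordinal $\omega^{\xi}$, and every one of these possibilities occurs for a finitely generated group.

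\medskip
\noindent{\bf Keywords:} orderable groups, spaces of orderings, Cantor--Bendixson rank, actions on the line.

\medskip
\noindent{\bf Subject classification AMS:} 06F15, 20F60, 37E10, 54G12.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By an {\em ordering} of a group $\Gamma$ we mean a total order invariant under left multiplication. The orderings of $\Gamma$ form a compact totally disconnected space $\Or(\Gamma)$, which is metrizable when $\Gamma$ is countable \cite{sikora}. Navas \cite[Theorem C]{navas} proved that, for countable $\Gamma$, this space is either finite or contains a Cantor set, and Linnell \cite{linnell} proved that it is never countably infinite, whatever the size of $\Gamma$. What else is known about its topology may be summarized as follows.

\smallskip
\noindent -- For many groups, $\Or(\Gamma)$ {\em is} a Cantor set. This holds for non-Abelian free groups \cite{mccleary,navas}, countable free products \cite{rivas}, hyperbolic surface groups \cite{ABR}, and countable virtually solvable groups with infinitely many orderings \cite{RT}.

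\smallskip
\noindent -- For other groups, $\Or(\Gamma)$ is infinite and has isolated points. The first examples were the braid groups \cite{DD}. Many more are now available, among them $F_{2n}\times\Z$; see \cite{dehornoy,ito,MR,MMRT,matsumoto,su}.

\smallskip
\noindent -- Much less is known beyond isolated points. Clay \cite{clay} and Clay--Reimer \cite{CR} studied the higher derived sets of $\Or(\Gamma)$, with the aim of determining its Cantor--Bendixson rank. To our knowledge, no example of rank larger than one had been found. For spaces of {\em bi-invariant} orders, which may be countably infinite \cite{butts}, Kazmi \cite{kazmi} has realized every finite rank $n\geq2$.

\smallskip
In view of this, one might expect Navas' dichotomy to hold for every open subset of $\Or(\Gamma)$, so that each non-isolated ordering would lie in a Cantor set. Our first result shows that this fails in the strongest possible way. It may be compared with Craven's theorem that every Boolean space is the space of orderings of a field \cite{craven}.

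\medskip
\noindent{\bf Theorem A.} {\em Every non-empty compact metrizable totally disconnected space is homeomorphic to a clopen subset of the space of orderings of a finitely generated group.}

\medskip
The group has five generators, and the clopen subset is defined by two inequalities.

\medskip
\noindent{\bf Corollary.} {\em The spaces of orderings of finitely generated groups have $2^{\aleph_0}$ distinct homeomorphism types.}

\medskip
Globally there are restrictions. Recall that a compact metrizable space $X$ is the disjoint union of its {\em perfect kernel} and its {\em scattered part}, the latter being the open set of points that have a countable neighborhood. The {\em Cantor--Bendixson rank} of $X$ is the least ordinal $\xi$ such that the derived set $X^{(\xi)}$ is the perfect kernel. Our second result determines exactly what these objects can be for a space of orderings. An ordinal is regarded as the space of smaller ordinals, with the order topology.

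\medskip
\noindent{\bf Theorem B.} {\em Let $\Gamma$ be a countable group with infinitely many orderings, and let $\xi$ be the Cantor--Bendixson rank of $\Or(\Gamma)$. Then the perfect kernel of $\Or(\Gamma)$ is a Cantor set, and the scattered part is empty if $\xi=0$ and homeomorphic to $\omega^{\xi}$ otherwise. Conversely, every countable ordinal $\xi$ arises in this way from a finitely generated group.}

\medskip
The first half of Theorem B follows quickly from \cite{navas}, and is proved in \S 1. The substance of this work is the construction behind Theorem A and the second half. Given a totally disconnected compact set $K\subset\R$, we build a group $G$ with a central element $z$ and a family of actions $\rho_k$, $k\in K$, on the line. Up to semiconjugacy, these are {\em all} the actions in which $z$ is the unit translation. Moreover, each has a point whose stabilizer is generated by an element $c$ that moves no point to the left. The inequalities $z\succ id$ and $c\prec id$ then select exactly one ordering for each $k$.

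The group $G$ is an amalgam of the braid group $B_3$ and $F_3\times\Z$ over a subgroup of infinite rank. The two factors are studied in \S 2. They are glued in \S 3, one relation at a time, in such a way that large powers in each factor become conjugate to comparatively short words in the other. In \S 4 we show that these relations determine all translation numbers, and we deduce both theorems.

Several ideas come from earlier work. The orderings with $z\succ id\succ c$ extend the Dubrovina--Dubrovin ordering of $B_3$ \cite{DD}. The link between isolated orderings of central extensions and rigid actions on the circle is due to Mann and Rivas \cite{MR}. Calegari \cite{calegari} introduced the forcing of rotation numbers by relations, and a different realization theorem for spaces of actions on the line appears in \cite{BMRT}. Our perturbations along trajectories are in the spirit of \cite{ghys,navas,rivas,ABR}.

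Theorems A and B do not say how the scattered part may accumulate on the perfect kernel. We therefore do not obtain a classification of the spaces $\Or(\Gamma)$ themselves; see Question \ref{q}.

\section{Orderings and actions on the line}

\subsection{The scattered part of a space of orderings}\label{scattered}

We use the following result \cite[Proposition 4.1]{navas}: if $\Gamma$ has infinitely many orderings, then every neighborhood of a Conradian ordering contains a Cantor set. (An ordering is {\em Conradian} if, for all positive $f,g$, one has $fg^n\succ g$ for some $n\geq1$.)

\medskip
\noindent{\bf Proof of the first half of Theorem B.} The perfect kernel is non-empty by \cite[Theorem C]{navas}, so it is a Cantor set. Let $S$ be the scattered part, and assume that $\xi\geq1$. Then $S$ is countable and locally compact, and $S^{(\eta)}\neq\emptyset$ exactly when $\eta<\xi$.

The group $\Gamma$ acts on $S$ by conjugacy, with no finite orbit. Indeed, if $\preceq$ has a finite orbit and $f,g$ are positive, then some power $g^n$, $n\geq1$, fixes $\preceq$. Hence $fg^n\succ g^n\succeq g$, so $\preceq$ is Conradian and cannot lie in $S$.

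It follows that $S^{(\eta)}$ is non-compact for each $\eta<\xi$, since otherwise its last non-empty derived set would be finite and invariant. By induction, the one-point compactification of $S$ has $\eta$-th derived set $S^{(\eta)}\cup\{\infty\}$ for all $\eta\leq\xi$. Its $\xi$-th derived set is thus $\{\infty\}$. By the Mazurkiewicz--Sierpi\'nski classification of countable compact spaces \cite{MS}, it is homeomorphic to $\omega^{\xi}+1$, with $\infty$ as the last point. Therefore $S$ is homeomorphic to $\omega^{\xi}$. $\hfill\square$

\subsection{Translation numbers}

Let $R_\theta(x)=x+\theta$ and $T=R_1$. Let $\Ho$ be the group of increasing homeomorphisms of $\R$ commuting with $T$, with the complete metric $\sup|f-g|+\sup|f^{-1}-g^{-1}|$. The translation number $\tau\colon\Ho\to\R$ is invariant under conjugacy and satisfies
$$\tau(f^nT^m)=n\tau(f)+m,\qquad |f(x)-x-\tau(f)|\leq1,\qquad|\tau(fg)-\tau(f)-\tau(g)|\leq1.$$
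It vanishes exactly on the elements with a fixed point; see \cite{ghys}.

The groups we construct have a distinguished central element $z$. An {\em action} will mean a homomorphism into $\Ho$ sending $z$ to $T$. A {\em semiconjugacy} from $\sigma$ to $\rho$ is a continuous non-decreasing map $\psi\colon\R\to\R$ with $\psi\sigma(g)=\rho(g)\psi$ for all $g$. The next lemma is classical.

\begin{lem}\label{semi}
{\em If two actions satisfy $\tau\circ\sigma=\tau\circ\rho$ and $\rho$ is minimal, then there is a semiconjugacy from $\sigma$ to $\rho$.}
\end{lem}

\noindent{\bf Proof.} The map $\psi(x)=\sup_g\rho(g)^{-1}\sigma(g)(x)$ is at most $x+2$, non-decreasing and equivariant. Its image is $\rho$-invariant, hence dense, so $\psi$ is continuous. $\hfill\square$

\medskip
We identify $S^1=\R/\Z$ with the boundary $\R\cup\{\infty\}$ of the upper half-plane, preserving orientation, so that the $R_\theta$ induce the rotations about $i$. Let $L\subset\Ho$ be the connected Lie group of all lifts of elements of $\PSL(2,\R)$. Let $L_0\subset L$ be the open set of elements that move some point to the right and some point to the left. These are the lifts with fixed points of hyperbolic M\"obius maps. An element of $L$ that sends a compact interval into its interior belongs to $L_0$. Elements of $\Ho$ will also be viewed as acting on $S^1$.

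\section{Two groups of M\"obius transformations}

\subsection{The braid group and its Schottky subgroups}

Let $M\subset L$ be the preimage of $\PSL(2,\Z)$; it is isomorphic to $B_3$. It is generated by the lifts $\alpha,\beta$ of $\zeta\mapsto-1/\zeta$ and $\zeta\mapsto1/(1-\zeta)$ that satisfy $\alpha^2=\beta^3=T$. We put $z=T$, and write $\|h\|$ for the word length with respect to $\alpha,\beta$. The elements
$$\ell=\beta\alpha z^{-1}\qquad\mbox{and}\qquad c=\beta^2\alpha z^{-1}=\beta^{-1}\alpha$$
induce $\zeta\mapsto\zeta/(\zeta+1)$ and $\zeta\mapsto\zeta+1$. Fix a lift $x_0\in\R$ of $\infty$. Its stabilizer in $M$ is $\langle c\rangle$, and $c$ moves every point outside $x_0+\Z$ to the right.

\begin{lem}\label{rigidM}
{\em Let $\sigma$ be an action of $M$. Then $|\tau(\sigma(h))|\leq\|h\|$ for all $h\in M$. If $\tau(\sigma(c))=0$, then there is a semiconjugacy from $\sigma$ to the standard action.}
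\end{lem}

\noindent{\bf Proof.} Being roots of $T$, the maps $\sigma(\alpha)$ and $\sigma(\beta)$ move each point to the right by less than $1$. This gives the first claim.

Let $x$ be a fixed point of $\sigma(c)$. Omitting $\sigma$ from the notation, we have $\alpha x=\beta x$. Hence $\alpha z^{-1}$ sends $I=[\beta x,\beta^3x]$ onto $[x,\beta x]$, so $\ell$ and $c$ send $I$ into itself. Every positive word in $\ell,c$ thus has translation number $0$. Since $M/\zz=\Z/2*\Z/3$, every element of $M$ is, up to a power of $z$, conjugate to such a word or to a power of $\alpha$ or $\beta$. So $\tau\circ\sigma$ is the same as for the standard action, and Lemma \ref{semi} applies. $\hfill\square$

\medskip
A {\em Farey interval} is an image of the arc $D_0=[0,\infty]$ under $\PSL(2,\Z)$. This group acts simply transitively on Farey intervals. A {\em Schottky system} of rank $n\geq0$ consists of pairwise disjoint Farey intervals $D_1^{\pm},\ldots,D_n^{\pm}$ and elements $a_1,\ldots,a_n\in M\cap L_0$ such that $a_j$ sends $S^1\setminus\mathrm{int}\,D_j^-$ onto $D_j^+$.

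By ping-pong, the $a_j$ freely generate a group $A_n$ which acts faithfully on $S^1$. Its limit set $\Lambda_n$ is nowhere dense. It contains no point of $\mathbb{Q}\cup\{\infty\}$, because a sequence of Farey intervals, each interior to the previous one, shrinks to an irrational point. The action on $\Omega_n=S^1\setminus\Lambda_n$ is free and proper, with fundamental domain the closure of $\Phi_n=S^1\setminus\bigcup_jD_j^{\pm}$. We call the system {\em separated} if
$$h(\Lambda_n)\cap\Lambda_n=\emptyset\qquad\mbox{for all }h\in M\setminus A_n\zz.$$
The system of rank $0$, for which $\Lambda_0=\emptyset$, is separated.

\begin{lem}\label{schottky}
{\em Given a separated system of rank $n$ and disjoint Farey intervals $D,D^-\subset\Phi_n$, there are $h,h'\in M$ with the following property. For all large $p$, the element $a_{n+1}=hc^ph'$ extends the system to a separated one, with $D_{n+1}^-=D^-$ and $D_{n+1}^+\subset\mathrm{int}\,D$.}
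\end{lem}

\noindent{\bf Proof.} Let $E\subset\R$ be a lift of $S^1\setminus\mathrm{int}\,D^-$, and let $I=[\beta x_0,x_0+1]$, which is a lift of $D_0$. Choose $h_1,h_2\in M$ so that $h_2(E)=I$ and $h_1(I)$ is the lift of $D$ inside $E$. Put $a_{n+1}=h_1\ell c^p\ell h_2$ and $D_{n+1}^+=h_1\ell c^p\ell(D_0)$. For $p\geq1$ this is a Schottky system with $D_{n+1}^+\subset\mathrm{int}\,D$. We must check that it is separated for large $p$.

Farey intervals correspond to the oriented edges of the trivalent tree dual to the Farey tessellation. A path (always without backtracking) continues from the edge $gD_0$ to $g\ell D_0$ or to $gcD_0$; we call these a left and a right turn. Let $Y_n$ be the quotient by $A_n$ of the convex hull of $\Lambda_n$ in this tree. It is the finite graph obtained from the subtree spanned by the edges $D_j^{\pm}$ by gluing each $D_j^+$ to the reverse of $D_j^-$. By simple transitivity, the system is separated if and only if {\em an infinite path in $Y_n$ is determined by its sequence of turns}.

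The graph $Y_{n+1}$ is the union of a graph $Y'$ and an arc. Here $Y'$ is $Y_n$ with finite trees attached (a segment if $n=0$), and does not depend on $p$. Along the arc one turns left, then $p$ times right, then left; in the opposite direction one turns right, then $p$ times left, then right. As $\Lambda_n$ has no rational point, a path in $Y'$ has at most $q$ consecutive equal turns, for some constant $q$. If $p>q+2$, then a run of $p$ right turns occurs at only one place in $Y_{n+1}$, namely in the middle of the arc. The same holds for a run of $p$ left turns.

Now take two infinite paths in $Y_{n+1}$ with the same turns. If one of them crosses the arc infinitely often, then at some time both are on the same oriented edge. Otherwise both eventually stay in $Y_n$, and the hypothesis gives the same conclusion. Since their turns agree, they then coincide at all earlier and later times. $\hfill\square$

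\subsection{A family of actions of $F_3\times\Z$}

Fix real numbers $\theta_1,\theta_2$ such that $e^{i\pi\theta_1}$ and $e^{i\pi\theta_2}$ are algebraically independent. Call $k\in\R$ {\em admissible} if $e^{i\pi k}$ is transcendental over the field they generate. All but countably many numbers are admissible, so every open interval contains a Cantor set of admissible numbers. From now on:

\begin{quote}
{\em $K\subset[0,1/4)$ is a compact totally disconnected set, and $K^*=K\setminus\{0\}$ is non-empty and consists of admissible numbers.}
\end{quote}

\noindent The exceptional parameter $0$ will be needed only for Theorem B.

Let $N$ be the direct product of the free group on $f_1,f_2,s$ with an infinite cyclic group $\zz$. Let $\gamma\in L$ be a lift of $\zeta\mapsto2\zeta$. For $k\in K$, define an action $\lambda_k\colon N\to L$ by
$$\lambda_k(f_j)=\gamma^jR_{\theta_j}\gamma^{-j},\qquad\lambda_k(s)=R_k.$$
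On $N_0=\langle f_1,f_2,z\rangle$ this action does not depend on $k$, and we omit it from the notation.

\begin{lem}\label{free}
{\em For $k\in K^*$ and $g\in N\setminus\zz$, the M\"obius map induced by $\lambda_k(g)$ is neither trivial nor parabolic. Hence the stabilizer in $N$ of a point of $\R$ is either trivial or generated by some $g$ with $\lambda_k(g)\in L_0$.}
\end{lem}

\noindent{\bf Proof.} The three generators induce rotations about $2i$, $4i$ and $i$. Their matrices are $\mu_jP_j+\mu_j^{-1}\bar P_j$, where $P_j,\bar P_j$ are complementary projections defined over $\mathbb{Q}(i)$, and $\mu_1,\mu_2,\mu_3$ are algebraically independent. The six eigenlines are distinct. The trace of a non-trivial cyclically reduced word is a Laurent polynomial in the $\mu_j$ over $\mathbb{Q}(i)$. The coefficient of its monomial of highest total degree is the trace of a product of projections, one for each syllable, and it is non-zero because the eigenlines are distinct. So the trace is transcendental, and in particular different from $\pm2$.

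A point stabilizer meets $\zz$ trivially, so it is free. It also embeds in the affine group and contains no non-trivial translation, so it is Abelian. Hence it is cyclic, and a non-trivial generator is hyperbolic. $\hfill\square$

\begin{lem}\label{dense}
{\em The image of $N_0$ is dense in $L$, and the maps $k\mapsto\lambda_k(g)$, $g\in N$, are dense in the group $C(K,L)$ of continuous maps.}
\end{lem}

\noindent{\bf Proof.} As $\theta_1,\theta_2$ are irrational, the closure of the image of $N_0$ contains two distinct one-parameter groups of rotations, and these generate $L$.

Let $\bar N$ be the closure of $N$ in $C(K,L)$. Let $\mathfrak h$ be the set of $X\in C(K,\mathfrak{sl}_2(\R))$ such that $\exp(rX)\in\bar N$ for all $r\in\R$. By the Lie product formula, $\mathfrak h$ is a closed vector subspace. It contains the constants and is invariant under $\mathrm{Ad}(s)$. Let $\mathfrak p\subset\mathfrak{sl}_2(\R)$ be the plane of symmetric matrices, on which $\mathrm{Ad}(R_k)$ is a rotation of angle $2\pi k$. For $X\in\mathfrak p$ and $m\geq0$, the map
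$$k\mapsto\mathrm{Ad}(R_k^m)X+\mathrm{Ad}(R_k^{-m})X=2\cos(2\pi mk)X$$
lies in $\mathfrak h$. These cosines span a dense subspace of $C(K)$, so $\mathfrak h\supset C(K,\mathfrak p)$. In particular, $\bar N$ contains each map equal to $\exp X$ on a clopen set and to the identity elsewhere. Since $\exp\mathfrak p$ generates $L$, the group $\bar N$ contains all locally constant maps, and these are dense. $\hfill\square$

\medskip
We say that $u\in N$ is {\em uniformly hyperbolic} if $\lambda_k(u)\in L_0$ for all $k\in K$. The next proposition is what prevents unwanted parameters from appearing.

\begin{prop}\label{rigidN}
{\em The group $N$ is generated by $z$ and the uniformly hyperbolic elements. If $\sigma$ is an action of $N$ with $\tau(\sigma(u))=0$ for every uniformly hyperbolic $u$, then there is a semiconjugacy from $\sigma$ to $\lambda_k$ for some $k\in K$.}
\end{prop}

\noindent{\bf Proof.} Given $g\in N_0$, take a short compact interval $J$ whose image $g(J)$ is also short. By density, some $e\in N_0\cap L_0$ sends $g(J)$ into the interior of an integer translate $J+m$. Then $egz^{-m}\in L_0$. Similarly, there is $e_0\in N_0$ sending $[0,1/2]$ into $(0,1/4)$, and both $e_0$ and $e_0s$ are uniformly hyperbolic. This proves the first claim.

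For $g,e,m$ as above, both $\tau(g)$ and $\tau(\sigma(g))$ are within $1$ of $m$. So their difference is bounded on $N_0$, and it vanishes by homogeneity. Lemma \ref{semi} gives a semiconjugacy $\psi$ from $\sigma|_{N_0}$ to the standard action of $N_0$.

\claim{1} For all $x\in\R$, the points $y=\psi(x)$ and $y'=\psi(\sigma(s)x)$ satisfy $y'-y\in K+\Z$.

\smallskip
Suppose not, and let $J$ be a short compact interval centered at $y'$ and disjoint from $y+K+\Z$. For $v\in\R$, let $\pi_v$ be the conjugate of $c$ by $R_{v-x_0}$, which fixes $v+\Z$ and moves all other points to the right. Note that $R_k\pi_yR_k^{-1}=\pi_{y+k}$. A large power of $\pi_{y+k}$ sends $J$ close to the point of $y+k+\Z$ lying in $(y',y'+1)$. A large power of $\pi_{y'}$ then sends it close to $y'+1$. By compactness of $K$, there is $m$ such that
$$\pi_{y'}^mR_k\pi_y^mR_k^{-1}(J)\subset\mathrm{int}(J+1)\qquad\mbox{for all }k\in K.$$
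This persists when $\pi_y^m$ and $\pi_{y'}^m$ are replaced by nearby elements $g,g'\in N_0$, which we may choose so that $g(y)<y$ and $g'(y')<y'$. Then $z^{-1}g'sgs^{-1}$ is uniformly hyperbolic, so $\sigma(g'sgs^{-1})$ has translation number $1$ and moves every point to the right. However, by monotonicity of $\psi$, both $\sigma(g')$ and $\sigma(sgs^{-1})$ move $\sigma(s)x$ to the left. This is a contradiction.

\claim{2} There is $k\in K$ such that $\psi\sigma(s)=R_k\psi$.

\smallskip
The continuous function $\psi\sigma(s)-\psi$ takes values in the totally disconnected set $K+\Z$. It is therefore a constant $k+m$, with $k\in K$ and $m\in\Z$. Since $\sigma(e_0s)$ has a fixed point, so does $T^me_0R_k$. As $\tau(e_0R_k)=0$, we get $m=0$. Thus $\psi$ is a semiconjugacy from $\sigma$ to $\lambda_k$. $\hfill\square$

\section{Gluing the two groups}

\subsection{Adding one relation}

For $k\in K$ and $t\in\Ho$, let $\rho_{k,t}\colon N*M\to\Ho$ be the homomorphism given by
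$$\rho_{k,t}(h)=h\quad(h\in M),\qquad\rho_{k,t}(g)=t^{-1}\lambda_k(g)\,t\quad(g\in N).$$
Suppose we are given a separated system of rank $n$ and uniformly hyperbolic elements $b_1,\ldots,b_n\in N$. Define the closed sets
\begin{align*}
\Cc_{n,k}&=\{t\in\Ho:\ t\,a_j=\lambda_k(b_j)\,t\ \mbox{ for }j\leq n\},\\
\Tt_n&=\{\mathbf t=(t_k)\in C(K,\Ho):\ t_k\in\Cc_{n,k}\ \mbox{ for all }k\in K\}.
\end{align*}
If $\Tt_n\neq\emptyset$, we call these data a {\em stage} of rank $n$. In that case $a_j\mapsto b_j$, $z\mapsto z$ is an injective homomorphism $A_n\zz\to N$. We let $G_n$ be the corresponding amalgamated product of $N$ and $M$. For $t\in\Cc_{n,k}$, the map $\rho_{k,t}$ is an action of $G_n$.

We will use the following observation twice. A point $v\in\Omega_n$ has a neighborhood whose $A_n$-translates are pairwise disjoint, so only finitely many of them exceed any given length. Consequently,
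\begin{equation}\label{small}
\sup_{a\in A_n}\mathrm{length}(aJ)\longrightarrow0\quad\mbox{as the arc $J$ shrinks to $v$.}
\end{equation}

\begin{lem}\label{add}
{\em Let a stage of rank $n$ be given, together with $\mathbf t\in\Tt_n$, an open arc $W\subset\Phi_n$, and a uniformly hyperbolic $u\in N$. Then the stage can be extended to one of rank $n+1$ such that $\Tt_{n+1}$ meets any prescribed neighborhood of $\mathbf t$, and:}

\noindent (i) {\em $D_{n+1}^{\pm}\subset W$;}

\noindent (ii) {\em $a_{n+1}=hc^ph'$, with $h,h'\in M$ and $p\geq(n+1)(\|h\|+\|h'\|+1)$;}

\noindent (iii) {\em $b_{n+1}$ is conjugate in $N$ to $u^m$, with $m\geq(n+1)\|a_{n+1}\|$.}
\end{lem}

\noindent{\bf Proof.} Choose disjoint Farey intervals $D,D^-\subset W$ very close to a fixed point of $W$. Lemma \ref{schottky} gives $a_{n+1}$ satisfying (i) and (ii).

We look for $g\in N$ such that, for all $k$, the attracting and repelling points of $\lambda_k(gug^{-1})$ are interior to $t_k(D)$ and $t_k(D^-)$, respectively. For a single $k$, some element of $L$ in place of $\lambda_k(g)$ does this, and it works for nearby parameters too. Hence a locally constant map $K\to L$ works for all $k$. The condition is open, so Lemma \ref{dense} provides $g$. Put $b_{n+1}=gu^mg^{-1}$, with $m$ so large that (iii) holds and that, for all $k$,
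$$E_k:=\lambda_k(b_{n+1})\big(S^1\setminus\mathrm{int}\,t_k(D^-)\big)\subset\mathrm{int}\,t_k(D).$$
The M\"obius maps $\lambda_k(b_1),\ldots,\lambda_k(b_{n+1})$ then play ping-pong on the disjoint arcs $t_k(D_j^{\pm})$ ($j\leq n$), $t_k(D^-)$ and $E_k$. These arcs are in the same cyclic order as those of $a_1,\ldots,a_{n+1}$.

Define $t_k'$ on the closure of $\Phi_{n+1}$ as follows. Outside $D$, let $t_k'=t_k$. Send the two arcs of $D\setminus\mathrm{int}\,D_{n+1}^+$ affinely onto the two arcs of $t_k(D)\setminus\mathrm{int}\,E_k$. Now extend by equivariance. For each of the two Schottky groups, the translates of the fundamental domain tile a dense subset of $S^1$, and they do so in the same cyclic order. Thus we obtain a homeomorphism of $S^1$ conjugating $a_j$ to $\lambda_k(b_j)$ for $j\leq n+1$. It depends continuously on $k$ at each point of the dense set $\Omega_{n+1}$, hence uniformly, by monotonicity.

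The map $t_k'$ agrees with $t_k$ outside the $A_n$-translates of $D$ and $D^-$, and sends each of these translates onto its image under $t_k$. By (\ref{small}) and the equicontinuity of the family $(t_k)$, the map $t'_k$ is as close to $t_k$ as we wish, uniformly in $k$. Lift it to an element of $\Ho$ close to $t_k$. The conjugacy relations hold for the lifts, because $a_j$ and $\lambda_k(b_j)$ both have fixed points in $\R$. So $(t_k')\in\Tt_{n+1}$. $\hfill\square$

\subsection{Bending}

Let $v\in\Omega_n$. A homeomorphism supported in a small arc around $v$ extends, by equivariance, to a homeomorphism of $S^1$ commuting with $A_n$. By (\ref{small}), it has a lift $\varphi\in\Ho$ close to the identity, and $\varphi$ commutes with $A_n$. Replacing $t\in\Cc_{n,k}$ by $t\varphi\in\Cc_{n,k}$ will be called {\em bending at $v$}. This leaves the action of $M$ unchanged and replaces $\rho_{k,t}(g)$, for $g\in N$, by $\varphi^{-1}\rho_{k,t}(g)\varphi$. If the arc is small enough, then $\varphi$ fixes any prescribed finite set of points outside the orbit of $v$.

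\begin{lem}\label{bend}
{\em Let $w\in G_n\setminus M$, and let $K'\subset K^*$ be compact. The set of $\mathbf t\in\Tt_n$ such that $\rho_{k,t_k}(w)(x_0)\neq x_0$ for all $k\in K'$ is open and dense in $\Tt_n$.}
\end{lem}

\noindent{\bf Proof.} Openness is clear. For density, first fix $k\in K'$ and $t\in\Cc_{n,k}$, write $\rho=\rho_{k,t}$, and work on $S^1$. Take a normal form $w=h_mg_m\cdots h_1g_1h_0$. Here $m\geq1$, $g_j\in N$ and $h_j\in M$, and no factor, except possibly $h_0$ and $h_m$, lies in the amalgamated subgroup. Consider the trajectory
$$v_1=h_0(x_0),\qquad v_{2j}=\rho(g_j)(v_{2j-1}),\qquad v_{2j+1}=h_j(v_{2j}).$$
Call it {\em simple up to $r$} if $v_1,\ldots,v_r$ lie in $\Omega_n$ and in distinct $A_n$-orbits. It is simple up to $1$, since $v_1$ is rational. Assuming that it is simple up to $r\leq2m$, we bend at $v_r$, with $\varphi$ fixing $v_1,\ldots,v_{r-1}$.

If $r=2j-1$, then $v_1,\ldots,v_r$ do not change, and $v_{r+1}$ becomes $\varphi^{-1}\rho(g_j)(v)$, where $v=\varphi(v_r)$ is any point near $v_r$. Choose $v$ so that $\rho(g_j)(v)$ lies outside $\Lambda_n$ and outside the $A_n$-orbits of $v_1,\ldots,v_{r-1},v$. This excludes only a nowhere dense set and a countable set: by Lemma \ref{free}, each $\rho(a^{-1}g_j)$, $a\in A_n$, has at most two fixed points on $S^1$. Since $\varphi$ commutes with $A_n$, the new trajectory is simple up to $r+1$.

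If $r=2j$, then $v_1,\ldots,v_{r-1}$ do not change, and $v_r$ becomes an arbitrary nearby point $v$. For $j<m$, choose $v$ so that $h_j(v)$ lies outside $\Lambda_n$ and outside the orbits of $v_1,\ldots,v_{r-1},v$. This is possible for the same reason, and makes the trajectory simple up to $r+1$. For $j=m$, choose $v$ so that $h_m(v)\neq x_0$.

We have shown that there is $\varphi$ commuting with $A_n$, arbitrarily close to the identity, such that $\rho_{k,t\varphi}(w)$ moves $x_0$. Now let $\mathbf t\in\Tt_n$. The map $\varphi$ found for $(k,t_k)$ also works for all nearby parameters. Using a finite clopen partition of $K$, we get a locally constant family $(\varphi_k)$, close to the identity, such that $(t_k\varphi_k)\in\Tt_n$ has the required property. $\hfill\square$

\subsection{The group $G$}\label{construction}

We build stages of all ranks by induction, while meeting countably many requirements. Each requirement is assigned to its own step $n$, where it defines an open dense subset of $\Tt_n$. They are of two kinds.

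\smallskip
\noindent (R1) For each $w\in N*M$ and $j\geq1$: if the image of $w$ in $G_n$ is not in $M$, then $\rho_{k,t_k}(w)(x_0)\neq x_0$ for all $k\in K\cap[1/j,1]$.

\smallskip
\noindent (R2) (Imposed only when $K$ is countable.) For each $w\in N*M$, each $k\in K$ and each open interval $I$ with rational endpoints: $t_k$ is not on the boundary, relative to $\Cc_{n,k}$, of the open set
$$O(w,k,I)=\{t\in\Cc_{n,k}:\ \rho_{k,t}(w)\mbox{ moves some point of $I$ to the right}\}.$$

The first condition is open and dense by Lemma \ref{bend}. The second is clearly open. It is dense because the boundary of an open set is nowhere dense, and any $t\in\Cc_{n,k}$ close to $t_k$ is the value at $k$ of the family $(t_{k'}t_k^{-1}t)_{k'\in K}\in\Tt_n$, which is close to $\mathbf t$.

Fix a sequence $(u_n)$ in which every uniformly hyperbolic element appears infinitely often, and a basis $(V_n)$ of open arcs of $S^1$. Start with the stage of rank $0$ and any closed ball in $\Tt_0=C(K,\Ho)$. At step $n$ we have a stage of rank $n$ and a closed ball of $C(K,\Ho)$ whose interior meets $\Tt_n$. Inside it, choose a closed ball of radius at most $2^{-n}$, centered in $\Tt_n$, all of whose points in $\Tt_n$ satisfy the requirement of step $n$. Choose an open arc $W\subset\Phi_n$ having an $A_n$-translate inside $V_n$. Lemma \ref{add}, applied with $W$ and $u_n$, gives a stage of rank $n+1$ such that $\Tt_{n+1}$ meets the interior of the new ball.

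The balls shrink to a point $\mathbf t$, which lies in every $\Tt_n$ and satisfies every requirement. Let $A=\bigcup_nA_n$, and let
$$G=N*_{A\zz}M$$
be the amalgam obtained by identifying $b_n$ with $a_n$ for all $n$, as well as the two copies of $z$. This group is generated by $f_1,f_2,s,\alpha,\beta$, the element $z$ is central, and $\rho_k:=\rho_{k,t_k}$ is an action of $G$ for each $k\in K$.

\begin{prop}\label{props}
(i) {\em For $k\in K^*$, the stabilizer of $x_0$ under $\rho_k$ is $\langle c\rangle$. In particular, $\rho_k$ is faithful and $G$ is orderable.}

\noindent (ii) {\em If $y-y'\notin\Z$, then some $a\in A\zz$ satisfies $a(y)>y$ and $a(y')<y'$.}
\end{prop}

\noindent{\bf Proof.} An element of $G\setminus M$ is represented by a word whose image lies outside $M$ in every $G_n$. By (R1), it moves $x_0$. This gives (i).

The set $\Lambda_{n+1}$ meets the arc $W$ chosen at step $n$, hence it meets $V_n$. So the limit set of the Fuchsian group $A$ is the whole circle, and the pairs of attracting and repelling points of its elements are dense in $S^1\times S^1$. Choose an element whose fixed points separate $y$ from $y'$ in the appropriate direction, and take its lift with fixed points. This gives (ii). $\hfill\square$

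\section{The space of orderings of $G$}

\subsection{All orderings come from the family}

We say that an ordering of $G$ is {\em based at} $(k,y)\in K\times\R$ if every $g$ with $\rho_k(g)(y)>y$ is positive. Let $H$ be the stabilizer of $y$ under $\rho_k$. An ordering based at $(k,y)$ is determined by its restriction to $H$, which can be arbitrary. These orderings thus form a copy of $\Or(H)$, and they all belong to the clopen set $\Or^+$ of orderings with $z\succ id$.

\begin{prop}\label{all}
{\em Every ordering in $\Or^+$ is based at some $(k,y)$. The parameter $k$ is unique and depends continuously on the ordering, and $y$ is unique modulo $\Z$.}
\end{prop}

\noindent{\bf Proof.} Fix an ordering $\preceq$ with $z\succ id$.

\claim{1} Every element of $G$ lies between two powers of $z$.

\smallskip
Since $z$ is central, the elements with this property form a subgroup $C$. If a non-zero power of $g$ lies in $C$, then so does $g$. Hence $C$ contains all conjugates of $\alpha$ and $\beta$, and therefore all conjugates of the $a_n=b_n$. By Lemma \ref{add}(iii), it contains every uniformly hyperbolic element. By Proposition \ref{rigidN}, $C=G$.

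\medskip
Let $\sigma$ be the dynamical realization of $\preceq$ (see \cite[\S 2.1]{navas}). This is an action on $\R$ by increasing homeomorphisms, with a point $x$ whose orbit is unbounded in both directions and such that $g\succ id$ if and only if $\sigma(g)(x)>x$. By Claim 1, $\sigma(z)$ has no fixed point. After a conjugacy we may assume that $\sigma(z)=T$.

\claim{2} One has $\tau(\sigma(u))=0$ for all uniformly hyperbolic $u$, and $\tau(\sigma(c))=0$.

\smallskip
For infinitely many $n$, the element $a_n=b_n$ is conjugate to $u^m$ with $m\geq n\|a_n\|$. By Lemma \ref{rigidM},
$$m\,|\tau(\sigma(u))|=|\tau(\sigma(a_n))|\leq\|a_n\|.$$
So $|\tau(\sigma(u))|\leq1/n$ for infinitely many $n$, which proves the first equality. Applying it to $u=b_n$, we get $\tau(\sigma(a_n))=0$ for all $n$. Writing $a_n=hc^ph'$ as in Lemma \ref{add}(ii), we obtain
$$p\,|\tau(\sigma(c))|\leq|\tau(\sigma(h'h))|+1\leq\|h\|+\|h'\|+1\leq p/n.$$
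This proves the second equality.

\claim{3} There is a semiconjugacy from $\sigma$ to $\rho_k$ for some $k\in K$.

\smallskip
By Claim 2 and Proposition \ref{rigidN}, there are $k$ and a semiconjugacy $\psi$ from $\sigma|_N$ to $\rho_k|_N$. By Lemma \ref{rigidM}, there is a semiconjugacy $\psi'$ from $\sigma|_M$ to $\rho_k|_M$. Both are equivariant under $A\zz$. If $\psi(v)-\psi'(v)\notin\Z$ for some $v$, then Proposition \ref{props}(ii) gives $a\in A\zz$ moving $\psi(v)$ to the right and $\psi'(v)$ to the left. Then $\sigma(a)$ moves $v$ in both directions, which is absurd. So $\psi-\psi'$ is a constant integer, and $\psi$ is equivariant under $M$ as well.

\medskip
It follows that $\preceq$ is based at $(k,\psi(x))$. Since $\tau(\rho_k(s))=k$, for all integers $m$ and $j\geq1$ we have $s^j\succ z^m$ if $m/j<k$, and $s^j\prec z^m$ if $m/j>k$. Hence $k$ is determined by $\preceq$ and varies continuously. The uniqueness of $y$ modulo $\Z$ follows from Proposition \ref{props}(ii). $\hfill\square$

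\subsection{Prescribed clopen subsets}

Let $U\subset\Or(G)$ be the clopen set defined by $z\succ id$ and $c\prec id$. Let $U^*\subset U$ be the open subset where the parameter $k$ is non-zero.

\begin{prop}\label{U}
{\em The parameter $k$ defines a homeomorphism from $U^*$ onto $K^*$.}
\end{prop}

\noindent{\bf Proof.} The element $c$ moves all points outside $x_0+\Z$ to the right, so every ordering in $U$ is based at some $(k,x_0)$. For $k\in K^*$, the stabilizer of $x_0$ is $\langle c\rangle$. Hence exactly one ordering based at $(k,x_0)$ makes $c$ negative. Thus $U^*\to K^*$ is a continuous bijection. It is closed, being the restriction of the closed map $U\to K$ to the preimage of $K^*$. $\hfill\square$

\medskip
\noindent{\bf Proof of Theorem A and the Corollary.} The given space embeds in the Cantor set, hence it is homeomorphic to a set $K\subset(0,1/4)$ of admissible numbers. Then $U=U^*$ is homeomorphic to $K$.

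The closed subsets of the Cantor set have $2^{\aleph_0}$ homeomorphism types \cite{reichbach}, while a compact metrizable space has only countably many clopen subsets. This gives $2^{\aleph_0}$ types of spaces of orderings. There are no more, as there are only $2^{\aleph_0}$ finitely generated groups. $\hfill\square$

\subsection{Prescribed Cantor--Bendixson rank}

Theorem A already gives arbitrarily large countable ranks. To obtain an exact value, we must show that $\Or(G)$ has no other scattered points than the obvious ones. This requires a description of all stabilizers, and it is here that we use the separation of the Schottky systems.

\begin{lem}\label{stab}
{\em Assume that $K$ is countable. Let $(k,y)\in K\times\R$, and let $H$ be the stabilizer of $y$ under $\rho_k$. Then one of the following holds:}

\noindent (i) {\em $H$ is a free product of two non-trivial groups;}

\noindent (ii) {\em $H$ is trivial, or it is infinite cyclic and each of its generators moves to the right points arbitrarily close to $y$;}

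\noindent (iii) {\em $k\neq0$ and $y=\rho_k(g)(x_0)$ for some $g\in G$, so that $H=\langle gcg^{-1}\rangle$.}
\end{lem}

\noindent{\bf Proof.} We let $H$ act on the Bass--Serre tree of the amalgam $G$ (see \cite{serre}). Its vertices are the cosets of $N$ and $M$, and its edges are the cosets of $A\zz$. An element with no fixed vertex is called {\em loxodromic}.

\claim{1} At each vertex $gM$, at most one edge has non-trivial stabilizer in $H$.

\smallskip
Translating $y$, we may assume that $g=id$. Suppose that the edge $hA\zz$, with $h\in M$, has non-trivial stabilizer in $H$. Since $H\cap\zz$ is trivial, a non-trivial element of $A$ fixes the point $h^{-1}(y)$ of $S^1$. So this point lies in $\Lambda_n$ for all large $n$. By separation, this happens for at most one coset $hA\zz$.

\claim{2} Either $H$ fixes a vertex, or it is generated by one loxodromic element, or (i) holds.

\smallskip
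If $H$ has no loxodromic element and fixes no vertex, then it is non-trivial and each of its elements fixes a ray. This contradicts Claim 1. If $H$ has a loxodromic element, then by Claim 1 its axis contains an edge with trivial stabilizer. Collapsing all edges outside the $H$-orbit of this one, we get a non-trivial splitting of $H$ over the trivial group. So $H$ is a non-trivial free product or is infinite cyclic.

\claim{3} If $k=0$, then (i) holds.

\smallskip
The element $s$ lies in the kernel of $\rho_0$, which meets all edge stabilizers trivially. So $s$ fixes only the vertex $N$, and $\alpha s\alpha^{-1}$ fixes only the vertex $\alpha N$. These vertices are distinct, because $A$ is torsion-free and hence $\alpha\notin A\zz$. Both elements belong to $H$, which rules out the first two options of Claim 2.

\medskip
Assume now that $k\neq0$. If $H$ fixes a vertex, then it is conjugate to a point stabilizer in $N$ or in $M$. By Lemma \ref{free} and the discreteness of $\PSL(2,\Z)$, either (iii) holds, or $H$ is trivial, or $H$ is generated by a topological conjugate of an element of $L_0$. In the last two cases (ii) holds. It remains to prove the following.

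\claim{4} If $H=\langle w\rangle$ with $w$ loxodromic, then $w$ moves to the right points arbitrarily close to $y$.

\smallskip
After a conjugacy, we may write $w=g_mh_m\cdots g_1h_1$ with $g_j\in N\setminus A\zz$ and $h_j\in M\setminus A\zz$. We also regard this word as an element of $N*M$. Let $w_r$ be the product of its $r$ rightmost factors, and put $y_r=\rho_k(w_r)(y)$, so that $y_0=y_{2m}=y$.

The points $y_0,\ldots,y_{2m-1}$ lie in distinct $A\zz$-orbits. Indeed, the edges $w_r^{-1}A\zz$, $0\leq r<2m$, form a fundamental domain for $\langle w\rangle$ on the axis of $w$. If $y_r=a(y_{r'})$ with $a\in A\zz$, then $w_r^{-1}aw_{r'}$ belongs to $H=\langle w\rangle$ and sends the edge of index $r'$ to that of index $r$. Hence $r=r'$.

Let $I\ni y$ be an open interval with rational endpoints, and let $n$ be the step at which (R2) was imposed for $(w,k,I)$. Since $y_1=h_1(y_0)$ and $h_1\notin A_n\zz$, separation shows that $y_0$ or $y_1$ projects into $\Omega_n$. Bend $t_k$ at such a point, with $\varphi$ fixing the other points of the list $y_0,\ldots,y_{2m-1}$. If this point is $y_1$, take $\varphi(y_1)>y_1$; if it is $y_0$, take $\varphi(y_0)<y_0$. After bending, each factor of $w$ still sends the corresponding $y_r$ to $y_{r+1}$, with one exception ($g_1$ or $g_m$, respectively), which sends it to the right of $y_{r+1}$. By monotonicity, $w$ now moves $y$ to the right.

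The bending can be arbitrarily small, so $t_k$ lies in the closure of $O(w,k,I)$. By (R2), it lies in $O(w,k,I)$ itself. As $I$ was arbitrary, the claim follows. $\hfill\square$

\medskip
We also need a theorem of Rivas \cite[Theorem A]{rivas}: a free product of two non-trivial orderable groups has no isolated ordering.

\begin{prop}\label{scat}
{\em If $K$ is countable, then the scattered part of $\Or(G)$ consists of the conjugates of the orderings in $U^*$ and their reverses.}
\end{prop}

\noindent{\bf Proof.} The set $U^*$ is open and countable, so all these orderings are in the scattered part. Conversely, let $\preceq$ be in the scattered part. Reversing it if necessary, we may assume that it is based at some $(k,y)$. Let $H$ be the stabilizer of $y$.

Case (i) of Lemma \ref{stab} cannot occur: by Rivas' theorem, the orderings based at $(k,y)$ would form a perfect set containing $\preceq$.

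Suppose that $H$ is trivial, or that its positive generator moves to the right points arbitrarily close to $y$. Let $F$ be a finite set of positive elements. Those outside $H$ move a whole neighborhood of $y$ to the right, and those in $H$ are positive powers of the positive generator. So there is an open interval of points $y'$ that are moved to the right by all of $F$. Every ordering based at such a $(k,y')$ makes $F$ positive. By Proposition \ref{all}, this gives uncountably many distinct orderings. Thus every neighborhood of $\preceq$ is uncountable, a contradiction.

This excludes case (ii), as well as case (iii) with $gcg^{-1}\succ id$. We are left with case (iii) and $gcg^{-1}\prec id$, which means that a conjugate of $\preceq$ lies in $U^*$. $\hfill\square$

\medskip
\noindent{\bf Proof of the second half of Theorem B.} For $\xi=0$, take $\Z^2$ \cite{sikora}. Let $\xi\geq1$. The space $\omega^{\xi}$ is a disjoint union of a sequence of compact open subsets. Embed the $j$-th of them as a set of admissible numbers in the interval $\big(\frac1{j+5},\frac1{j+4}\big)$, and let $K$ be the union of these sets with $\{0\}$. Then $K$ is countable and compact, and $K^*$ is homeomorphic to $\omega^{\xi}$.

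By Propositions \ref{U} and \ref{scat}, the scattered part $S$ of $\Or(G)$ is a union of open subsets homeomorphic to $\omega^{\xi}$. Hence $S^{(\eta)}$ is non-empty exactly when $\eta<\xi$. In other words, $\Or(G)$ is infinite and has Cantor--Bendixson rank $\xi$. $\hfill\square$

\medskip
We close with two problems that our construction does not settle.

\begin{question}\label{q}
Which compact spaces are homeomorphic to $\Or(\Gamma)$ for a countable group $\Gamma$? For instance, is an infinite space of orderings always homeomorphic to the disjoint union of two copies of itself?
\end{question}

\begin{question}
The group $G$ is defined by infinitely many relations, and it is not bi-orderable, since it contains $B_3$. Which Cantor--Bendixson ranks occur for finitely presented groups? Which occur for bi-orderable groups (compare \cite{CR})?
\end{question}

\end{document}
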